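\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
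\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ehd}{\overset{\bullet}{=}}
\newcommand{\gen}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Supernoetherian Algebras of Every Integer\\ Gelfand--Kirillov Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebra is supernoetherian if all of its subalgebras are finitely generated and noetherian. A commutative domain with this property has dimension at most 1. Rogalski, Sierra and Stafford used elliptic curves to find noncommutative examples of GK-dimension 2, and left open whether there are any in higher dimension. We show that they exist in every positive integer GK-dimension, over every field of characteristic 0.

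Let $X$ be an abelian variety in characteristic 0, and let $\sigma$ be a translation with dense orbits. We prove that the twisted homogeneous coordinate rings $B(X,\LL,\sigma)$ are supernoetherian, and we describe their graded subalgebras in high degrees. Conversely, these are the only supernoetherian twisted homogeneous coordinate rings of projective varieties for which $\LL$ is ample and $\sigma$ fixes its numerical class.
\end{abstract}

\tableofcontents

\section{Introduction}

Subalgebras of noetherian algebras are seldom noetherian, as $\Bbbk+x\Bbbk[x,y]\subset\Bbbk[x,y]$ already shows. There is a striking exception in noncommutative projective geometry. If an elliptic curve is twisted by an automorphism of infinite order, then every subalgebra of its coordinate ring is noetherian. This fact lies underneath the classification of maximal orders in the Sklyanin algebra. Our aim is to show that it holds in all dimensions. We first state the results, and then explain their background and their proofs.

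\subsection{First definitions}

Let $\Bbbk$ be a field. Noetherian always means left and right noetherian. Following \cite{RSS1}, a $\Bbbk$-algebra is \textit{supernoetherian} if each of its $\Bbbk$-subalgebras, graded or not, is finitely generated and noetherian.

An algebra $R=\bigoplus_{n\geq0}R_n$ is \textit{connected graded (cg)} if $R_0=\Bbbk$ and every $R_n$ is finite dimensional. Its \textit{$e$-th Veronese ring} is $R^{(e)}=\bigoplus_n R_{en}$. If $R$ is an Ore domain, inverting its nonzero homogeneous elements gives the \textit{graded quotient ring} $Q_\gr(R)$. We write $M\ehd M'$ when two graded subspaces agree in all sufficiently high degrees.

Let $X$ be a projective variety with an automorphism $\sigma$, and put $\FF^\sigma=\sigma^*\FF$ for a sheaf $\FF$. For an invertible sheaf $\LL$, set $\LL_n=\LL\otimes\LL^\sigma\otimes\dots\otimes\LL^{\sigma^{n-1}}$. The \textit{twisted homogeneous coordinate ring} \cite{AV} is
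$$B(X,\LL,\sigma)=\bigoplus_{n\geq0}H^0(X,\LL_n),$$
where the product of an element $u$ of degree $n$ with an element $v$ is $u\otimes(\sigma^n)^*v$.

\subsection{The main results}

\begin{hypothesis}[Standing Assumption]\label{hyp}
Unless stated otherwise, $\Bbbk$ is algebraically closed of characteristic 0, and $X$ is an abelian variety over $\Bbbk$ of dimension $d\geq1$. The automorphism $\sigma$ is translation by a point $\xi$ such that $\Z\xi$ is Zariski dense in $X$.
\end{hypothesis}

\begin{notation}\label{notation}
Let $K=\Bbbk(X)$ and $Q=K[t,t^{-1};\sigma]$, where $tf=f^\sigma t$ and $f^\sigma=f\circ\sigma$. For an effective divisor $D$ put $D_i=\sigma^{-i}(D)$ and $[D]_n=D_0+\dots+D_{n-1}$, and set
$$B(D)=\bigoplus_{n\geq0}H^0(X,\OO_X([D]_n))\,t^n\subseteq Q.$$
Thus $B(D)\cong B(X,\OO_X(D),\sigma)$. A graded subalgebra of $Q$ is \textit{bounded} if it lies in some $B(D)$. Every finitely generated cg subalgebra of $Q$ is bounded: let $D$ dominate the poles of its generators.
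\end{notation}

\begin{theorem}[Theorem~\ref{main}]\label{main intro}
For every ample invertible sheaf $\LL$, the ring $B(X,\LL,\sigma)$ is a supernoetherian domain of GK-dimension $d+1$. Moreover, every finitely generated subalgebra of $\Bbbk+K[t;\sigma]t$ is supernoetherian.
\end{theorem}

The data can be chosen over $\Q$, which answers the existence question.

\begin{cor}[Example~\ref{over Q}]\label{every dim}
Let $F$ be any field of characteristic 0 and let $n\geq1$. There is a cg supernoetherian $F$-algebra which is a domain of GK-dimension $n$.
\end{cor}

The proof also describes the graded subalgebras. In high degrees they are determined by local conditions on $X$.

\begin{theorem}[Theorem~\ref{bounded thm}]\label{structure intro}
Let $R=\bigoplus V_nt^n$ be a bounded algebra with $Q_\gr(R)=Q$, and let $\OO_XV_n\subseteq K$ be the sheaf generated by $V_n$. Then for all $n\gg0$,
$$V_n=H^0(X,\OO_XV_n)\quad\text{and}\quad H^i(X,\OO_XV_n)=0\ \text{ for } i>0.$$
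\end{theorem}

The assumption $Q_\gr(R)=Q$ is harmless. Apart from trivial cases, it is achieved by taking a Veronese ring and replacing $X$ with a quotient abelian variety (Lemma~\ref{reduction}). In the other direction, Hypothesis~\ref{hyp} is forced by the conclusion of Theorem~\ref{main intro}.

\begin{theorem}[Theorem~\ref{converse}]
Let $X$ be any integral projective variety of positive dimension over $\Bbbk$, with an automorphism $\sigma$. Let $\LL$ be ample, with $\LL^\sigma$ numerically equivalent to $\LL$. Then $B(X,\LL,\sigma)$ is supernoetherian if and only if $X$ is an abelian variety and $\sigma$ is a translation with dense orbits.
\end{theorem}

The characteristic matters as well. Example~\ref{char p} shows that Theorem~\ref{main intro} fails for some abelian surfaces in characteristic $p$.

\subsection{History and motivation}

Artin and Stafford classified the finitely generated cg domains of GK-dimension 2 in \cite{AS}. Building on this, Rogalski, Sierra and Stafford proved in \cite{RSS1} that $B(E,\LL,\sigma)$ is supernoetherian when $E$ is an elliptic curve and $\sigma$ has infinite order. They deduced the same for $S[g^{-1}]_0$, where $S$ is a generic Sklyanin algebra and $g$ is its central cubic. Both rings have GK-dimension 2. Their paper left open whether larger GK-dimensions occur, and we know of no such example in the later literature.

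The elliptic curve case became a basic tool for the study of orders in $S$ and $S^{(3)}$. That subject was begun by Rogalski \cite{Ro} and developed by Rogalski, Sierra and Stafford \cite{RSS2} and by Hipwood \cite{Hi}. These papers do not consider coordinate rings of higher dimensional varieties.

In higher dimension, particular subalgebras of $B(X,\LL,\sigma)$ are known to be noetherian under suitable assumptions on orbits. They include the na\"{\i}ve blowups at zero-dimensional schemes of \cite{KRS,RS1} and Sierra's geometric idealisers \cite{Si1}. For surfaces, Rogalski and Stafford \cite{RS2} and Sierra \cite{Si2} proved structure theorems comparable to Theorem~\ref{structure intro}, for algebras that are assumed to be noetherian. Reichstein, Rogalski and Zhang \cite{RRZ} showed that the rings in Theorem~\ref{main intro} have no nonzero graded ideals of infinite codimension.

A new difficulty appears when all subalgebras are allowed. If the generators vanish on $Z\subset X$, then their products vanish on many translates of $Z$. When $Z$ is a finite set, distant translates are disjoint. When $Z$ is large they may all meet, and each new intersection could require a new generator.

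\subsection{The proofs}

One step of our proof, the use of a common ideal, is adapted from \cite{Hi}, which in turn builds on \cite{Ro,RSS2}. There a subalgebra $U\subseteq S$ is compared with a hull that is \textit{$g$-divisible}, meaning that $\widehat U\cap gS=g\widehat U$. The hull can be understood geometrically, and a common ideal carries information back to $U$. Here the hull $\widehat R$ of $R$ is the ring of sections of the sheaves that $R$ generates. We show that $R$ and $\widehat R$ have a common nonzero ideal, and that such an ideal must have finite codimension. A similar divisibility condition appears twice: in finding ample subsheaves, and in passing from graded to ungraded subalgebras. As in \cite{Hi}, we take Veronese rings to place a chosen element in degree 1.

The main work is to understand $\widehat R$. For the two point blowup, \cite[Section~4]{Hi} first treats points in general position and then applies semicontinuity. Our argument for translates of arbitrary subvarieties has a similar shape, with the Mordell--Lang theorem locating the positions that are not general. It follows that distant translates meet properly. A depth estimate then shows that their intersections never require new generators.

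The passage from an algebra of sheaves to its ring of sections, by way of a vanishing theorem, follows \cite{AV,AS,VdB,KRS}. Our general position theorem is a version for several translates of Sierra's critical transversality \cite{Si1}, which concerns two.

\subsection{Layout and intermediate results}

Section~\ref{background} collects the results that we quote. Section~\ref{prelims} is geometric, and its central statement is the following.

\begin{theorem}[Theorem~\ref{proper}]
Let $Z_1,\dots,Z_r\subseteq X$ be closed. If the integers $n_1,\dots,n_r$ are sufficiently far apart from one another, then the sets $\sigma^{-n_i}(Z_i)$ intersect properly.
\end{theorem}

In Section~\ref{systems} we study \textit{blowup systems}, which are the sheaf versions of bounded algebras containing $t$.

\begin{theorem}[Theorems~\ref{system fg} and~\ref{system noeth}]
Every blowup system is finitely generated, and so is each of its right ideals.
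\end{theorem}

That section ends with a vanishing theorem. Section~\ref{pointed} applies these results to algebras containing $t$, and Section~\ref{arbitrary} proves the main theorems. Section~\ref{examples} gives examples. The proof of a routine uniform version of Serre vanishing is placed in Section~\ref{appendix}.

\section{Background}\label{background}

\subsection{Connected graded domains}

A cg domain whose Hilbert function is bounded by a polynomial contains no free subalgebra of rank 2, and so is an Ore domain \cite[Chapter~4]{KL}. This applies to all bounded algebras. The next facts are standard; compare \cite[Sections~2 and~3]{Hi}.

\begin{lemma}\label{graded facts}
Let $R$ be a cg algebra.
\begin{enumerate}[(1)]
\item If every graded right ideal of $R$ is finitely generated, then $R$ is right noetherian and is a finitely generated algebra.
\item \cite[Lemma~8.2]{ATV} If $g\in R$ is central and homogeneous of positive degree, and $R/gR$ is noetherian, then $R$ is noetherian.
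\item \cite[Lemma~4.10]{AS} If $R$ is a domain and some $R^{(e)}$ is noetherian, then $R$ is noetherian.
\item Suppose that $R$ is an Ore domain, and that $R\subseteq R'\subseteq Q_\gr(R)$ for a graded ring $R'$ which is a finitely generated $R$-module on both sides. Then $R$ contains a nonzero graded ideal of $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We only recall the proof of (4). Common denominators give nonzero homogeneous $u,v\in R$ with $uR'\subseteq R$ and $R'v\subseteq R$. Then $R'vuR'\subseteq R$.
\end{proof}

\subsection{Abelian varieties}

We use two facts from \cite[\S\S8 and 16]{Mu}. If $\NN$ is invertible and $\tau$ is a translation, then $\tau^*\NN\otimes\NN^{-1}\in\Pic^0(X)$. If $\NN$ is ample, then $h^0(\NN)=(\NN^d)/d!>0$. In particular every ample sheaf has the form $\OO_X(D)$ with $D$ effective, and for such $D$
\begin{equation*}
\dim_\Bbbk B(D)_n=n^d(D^d)/d!\quad\text{for } n\geq1.
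\end{equation*}
The one deep result that we need is the Mordell--Lang theorem.

\begin{theorem}[Faltings \cite{Fa}; see also \cite{Mc}]\label{ML}
Let $A$ be an abelian variety over an algebraically closed field of characteristic 0. Let $W\subseteq A$ be closed, and let $\Gamma$ be a finitely generated subgroup of $A$. Then $W\cap\Gamma$ is a finite union of cosets of subgroups of $\Gamma$.
\end{theorem}

\subsection{Fractional ideals and depth}

A \textit{fractional ideal} is a nonzero coherent $\OO_X$-submodule of the constant sheaf $K$. Products of fractional ideals are taken inside $K$. Whenever stalks are involved, a point of $X$ need not be closed. The generic points of a closed set are those of its irreducible components. The empty set has infinite codimension.

\begin{lemma}[Acyclicity Lemma {\cite[Lemma~20.11]{Ei}}]\label{acyclicity}
Let $0\to F_\ell\to\dots\to F_0$ be a complex of finite free modules over a noetherian local ring of depth at least $\ell$. If its homology in positive degrees has finite length, then that homology is zero.
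\end{lemma}

\begin{lemma}\label{depth facts}
Let $\GG$ be a fractional ideal.
\begin{enumerate}[(1)]
\item For $p\geq1$, the closed set $\{x\mid\pd\GG_x\geq p\}$ has codimension at least $p+1$.
\item A closed set $Y\subsetneq X$ contains only finitely many points $x$ with $\dep\GG_x\leq1$.
\item If $\GG'\supseteq\GG$ is a fractional ideal and $x$ is a generic point of $\Supp(\GG'/\GG)$, then $\dep\GG_x\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Since $\GG$ is torsionfree, it has positive depth away from the generic point of $X$. Now apply the Auslander--Buchsbaum formula.

(2). Work on an affine open set, and choose a nonzero function $f$ vanishing on $Y$. The points in question are associated points of $\GG/f\GG$.

(3). Let $\kappa$ be the residue field at $x$. Then $\Hom(\kappa,\GG'_x)=0$, so the nonzero group $\Hom(\kappa,\GG'_x/\GG_x)$ embeds in $\Ext^1(\kappa,\GG_x)$.
\end{proof}

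\section{Preliminary results}\label{prelims}

\subsection{Translates in general position}

Independent general translates of subvarieties meet properly. We need to know that this remains true for distinct multiples of a single general translation.

\begin{lemma}\label{generic}
Let $Z_1,\dots,Z_r\subseteq X$ be closed and irreducible, and let $m_1,\dots,m_r$ be distinct integers. For general $u\in X$,
$$\codim\bigcap_i(Z_i-m_iu)\geq\sum_i\codim Z_i.$$
\end{lemma}
\begin{proof}
Define $\phi_i:X\times X\to X$ by $\phi_i(x,u)=x+m_iu$. Let $Y$ be an irreducible component of $\bigcap\phi_i^{-1}(Z_i)$, with its reduced structure, that dominates the second factor. Components which do not dominate play no role for general $u$. The general fibre of $Y$ has dimension $\dim Y-d$, so we must prove that $\sum\codim Z_i\leq d-(\dim Y-d)$.

Identify all tangent spaces of $X$ with $\mathfrak g=T_0X$. Let $T\subseteq\mathfrak g\oplus\mathfrak g$ be the tangent space to $Y$ at a general point. By generic smoothness, $T$ maps onto the second summand. We may therefore write
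$$T=\{(w+Av,\,v)\mid w\in T',\ v\in\mathfrak g\},$$
where $A$ is an endomorphism of $\mathfrak g$ and $T'\subseteq\mathfrak g$ has dimension $\dim Y-d$. As the point is general, the space
$$d\phi_i(T)=T'+(A+m_i)\mathfrak g$$
has dimension at most $\dim\phi_i(Y)\leq\dim Z_i$. Its annihilator $N_i\subseteq\mathfrak g^*$ thus has dimension at least $\codim Z_i$.

Now $N_i$ lies in the $(-m_i)$-eigenspace of the transpose of $A$. The scalars $m_i$ are distinct in $\Bbbk$, so the sum of the $N_i$ is direct. Each $N_i$ annihilates $T'$. Hence $\sum\codim Z_i\leq d-\dim T'$, as required.
\end{proof}

\begin{theorem}\label{proper}
Let $Z_1,\dots,Z_r\subseteq X$ be closed. There is $N\geq1$ such that, whenever $|n_i-n_j|\geq N$ for all $i\neq j$,
$$\codim\bigcap_i\sigma^{-n_i}(Z_i)\geq\sum_i\codim Z_i.$$
\end{theorem}
\begin{proof}
We may assume that $r\geq2$ and that each $Z_i$ is irreducible. Let $W\subseteq X^r$ consist of those $(u_i)$ for which $\codim\bigcap(Z_i-u_i)<\sum\codim Z_i$. These intersections are the fibres of a proper morphism to $X^r$. By semicontinuity of fibre dimension, $W$ is closed. By Theorem~\ref{ML}, the set
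$$\{(n_1,\dots,n_r)\in\Z^r\mid(n_1\xi,\dots,n_r\xi)\in W\}$$
is a finite union of cosets of subgroups of $\Z^r$.

Let $(b_i)+\Lambda$ be one of these cosets. Suppose that $\Lambda$ contains a vector $(m_i)$ with distinct entries. Then $(b_i\xi+m_iu)_i\in W$ for all $u\in\Z\xi$, and hence, by density, for all $u\in X$. This contradicts Lemma~\ref{generic} for the sets $Z_i-b_i\xi$.

So $\Lambda$ lies in the union of the hyperplanes $m_i=m_j$. Being a subgroup, it lies in one of them. Thus on each of the finitely many cosets some difference $n_i-n_j$ with $i\ne j$ is constant. Take $N$ larger than the absolute values of these constants.
\end{proof}

\begin{cor}\label{visits}
For every closed set $Y\subsetneq X$ there is an integer $C(Y)$ such that each point of $X$ lies in $\sigma^{-i}(Y)$ for at most $C(Y)$ integers $i$.
\end{cor}
\begin{proof}
Let $N$ be given by Theorem~\ref{proper} for $d+1$ copies of $Y$. Any set of more than $dN$ integers contains $d+1$ that are pairwise at least $N$ apart. The corresponding translates of $Y$ have empty intersection.
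\end{proof}

\subsection{Products of translated sheaves}

\begin{lemma}\label{depth}
Let $\GG_1,\dots,\GG_r$ be fractional ideals and let $Y\subsetneq X$ be closed. There is $N$ with the following property. If $|n_i-n_j|\geq N$ for all $i\neq j$, and $x\in\bigcap_i\sigma^{-n_i}(Y)$, then
$$\dep\bigl(\GG_1^{\sigma^{n_1}}\cdots\GG_r^{\sigma^{n_r}}\bigr)_x\geq r.$$
\end{lemma}
\begin{proof}
Consider the tuples $(Z_1,\dots,Z_r)$ in which $Z_i$ is $X$, or $Y$, or one of the sets $\{y\mid\pd(\GG_i)_y\geq p\}$ with $1\leq p\leq d$. Choose $N$ so that Theorem~\ref{proper} holds for all of these finitely many tuples.

Put $\FF_i=\GG_i^{\sigma^{n_i}}$. For $y\in X$ let $p_i(y)=\pd(\FF_i)_y$ and $\ell(y)=\sum p_i(y)$. Let $s(y)$ be the number of indices $i$ such that $p_i(y)>0$ or $y\in\sigma^{-n_i}(Y)$. The choice of $N$ and Lemma~\ref{depth facts}(1) give
\begin{equation}\label{depth ineq}
\dim\OO_{X,y}\geq\ell(y)+s(y).
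\end{equation}

At $y$, the derived tensor product of the $\FF_i$ is represented by a free complex of length $\ell(y)$, namely the tensor product of their minimal resolutions. Suppose that the derived tensor product has higher homology, and let $y$ be a generic point of the support of that homology. Then \eqref{depth ineq} and Lemma~\ref{acyclicity} give a contradiction. Hence $\FF=\FF_1\otimes\dots\otimes\FF_r$ satisfies $\pd\FF_y\leq\ell(y)$ for every $y$. By \eqref{depth ineq} and the Auslander--Buchsbaum formula, $\dep\FF_y\geq s(y)$.

If $s(y)=0$ then $\FF_y$ is free. It follows that the only associated point of $\FF$ is the generic point of $X$. So $\FF$ is torsionfree, and multiplication identifies it with $\FF_1\cdots\FF_r$. Finally, $s(x)=r$.
\end{proof}

In applications the integers $n_i$ need not be far apart, and we use the lemma in the following form.

\begin{prop}\label{clusters}
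Let $\GG_1,\dots,\GG_r$ be fractional ideals, with $r\geq1$, and let $Y\subsetneq X$ be closed. Only finitely many points $x\in X$ admit integers $n_1=0,n_2,\dots,n_r$ such that
$$x\in\bigcap_i\sigma^{-n_i}(Y)\quad\text{and}\quad\dep\bigl(\GG_1^{\sigma^{n_1}}\cdots\GG_r^{\sigma^{n_r}}\bigr)_x\leq1.$$
\end{prop}
\begin{proof}
By Lemma~\ref{depth facts}(2), each tuple $(n_i)$ contributes finitely many points. Suppose that infinitely many tuples contribute a point. Choose a sequence of distinct such tuples along which each difference $n_i-n_j$ is either constant or tends to infinity in absolute value. Call $i$ and $j$ equivalent in the first case. Since $n_1=0$ and the tuples are distinct, there are at least two classes.

Choose a representative $i_P$ of each class $P$. The fractional ideal
$$\GG_P=\prod_{i\in P}\GG_i^{\sigma^{n_i-n_{i_P}}}$$
is constant along the sequence. The product in the statement is the product of the translates of the $\GG_P$ by $\sigma^{n_{i_P}}$. Far enough along the sequence, Lemma~\ref{depth} shows that its depth at $x$ is at least 2. This is a contradiction.
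\end{proof}

We will also need Serre vanishing to hold uniformly for such products.

\begin{lemma}\label{uniform}
Let $\GG_1,\dots,\GG_r$ be fractional ideals, with $r\geq0$. Let $\NN$ be invertible and let $\cA$ be ample. There is $m_0$ such that
$$\bigl(\GG_1^{\sigma^{n_1}}\cdots\GG_r^{\sigma^{n_r}}\bigr)\otimes\NN\otimes\PP\otimes\cA^{\otimes m}$$
has no higher cohomology, for all $n_i\in\Z$, all $\PP\in\Pic^0(X)$ and all $m\geq m_0$.
\end{lemma}
\begin{proof}
This is proved in Section~\ref{appendix}.
\end{proof}

\subsection{Veronese rings and invariant subfields}

\begin{lemma}\label{subfields}
Let $\Bbbk\subseteq K'\subseteq K$ be a field with $(K')^\sigma=K'$. Then $K'=\Bbbk(X/H)$ for a closed subgroup $H$ of $X$.
\end{lemma}
\begin{proof}
Let $H$ be the closed subgroup of translations that fix $K'$ pointwise. Then $K'\subseteq K^H=\Bbbk(X/H)$. Let $\Gamma\subseteq X\times X$ be the closure of the image of $\Spec(K\otimes_{K'}K)$. It is stable under $\sigma\times\sigma$, and therefore, by density, under all diagonal translations.

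Let $(x,x+h)$ be a closed point of $\Gamma$. Then $\Gamma$ contains the whole graph of translation by $h$. For $f\in K'$, the rational function $f\otimes1-1\otimes f$ vanishes on $\Gamma$ wherever both terms are defined. Hence $h\in H$.

Consequently, for any $f\in K^H$, the function $f\otimes1-1\otimes f$ vanishes on $\Gamma$ wherever both terms are defined. It thus lies in every prime ideal of $K\otimes_{K'}K$. This ring is reduced in characteristic 0, so $f\otimes1=1\otimes f$, which means that $f\in K'$.
\end{proof}

\begin{definition}
A bounded algebra $R$ is \textit{pointed} if $t\in R$ and $Q_\gr(R)=Q$.
\end{definition}

\begin{lemma}\label{reduction}
Let $R$ be a bounded algebra, and let $0\neq s\in R_e$ with $e\geq1$. Then either $R^{(e)}=\Bbbk[s]$, or $R^{(e)}$ is a pointed subalgebra of $\Bbbk(X')[s,s^{-1};\sigma^e]$ for a quotient $X'$ of $X$ such that $(X',\sigma^e)$ satisfies Hypothesis~\ref{hyp}. If $Q_\gr(R)=Q$, then the second case holds with $X'=X$.
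\end{lemma}
\begin{proof}
Say that $R\subseteq B(D)$ and $s=ft^e$. Write $R_{en}=W_ns^n$ with $W_n\subseteq K$. The divisor $E=[D]_e+\operatorname{div}(f)$ is effective, and
$$W_n\subseteq H^0\bigl(X,\OO_X(E_0+E_e+\dots+E_{(n-1)e})\bigr).$$
So $R^{(e)}$ is a bounded subalgebra of $K[s,s^{-1};\sigma^e]$. The group $\Z e\xi$ is dense, because its closure has finite index in the connected group $X$.

The field $K'=Q_\gr(R)_0=Q_\gr(R^{(e)})_0$ contains every $W_n$, and is stable under conjugation by $s^{\pm1}$. By Lemma~\ref{subfields}, applied to $\sigma^e$, it equals $\Bbbk(X')$ for a quotient $\pi:X\to X'$. If $X'$ is a point then $R^{(e)}=\Bbbk[s]$.

Otherwise it remains to bound the poles on $X'$. For a prime divisor $P$ on $X'$, let $m_P$ be the largest multiplicity in $E$ of a component of $\pi^{-1}(P)$. Only finitely many $m_P$ are nonzero. Since $\pi$ is smooth, the order of an element of $K'$ along $P$ equals its order along any component of $\pi^{-1}(P)$. Hence the divisor $\sum m_PP$ bounds $R^{(e)}$ on $X'$.
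\end{proof}

\begin{remark}\label{symmetry}
The map $ft^n\mapsto f^{\sigma^{-n}}t^n$ is an anti-isomorphism from $Q$ to $K[t,t^{-1};\sigma^{-1}]$. It sends $B(D)$ to the corresponding ring for $\sigma^{-1}$ and the divisor $D_{-1}$. Thus our statements about right modules all have left-handed versions.
\end{remark}

\section{Blowup systems}\label{systems}

Fix an effective divisor $D$. We also write $D_i$ for the support of $D_i$. For $x\in X$ put
$$J(x)=\{i\in\Z\mid x\in D_i\}.$$
By Corollary~\ref{visits}, each $J(x)$ has at most $C=C(D)$ elements.

\subsection{Local structure}

\begin{definition}\label{system def}
A \textit{blowup system} $\RR$ is a family of fractional ideals $\RR_{a,b}$, indexed by integers $a\leq b$, such that
\begin{enumerate}[(1)]
\item $\OO_X\subseteq\RR_{a,b}\subseteq\OO_X(D_a+\dots+D_{b-1})$;
\item $\RR_{a,b}\RR_{b,c}\subseteq\RR_{a,c}$ for $a\leq b\leq c$;
\item $\RR_{a,b}^\sigma=\RR_{a+1,b+1}$.
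\end{enumerate}
For $N\geq1$, let $\RR\gen N_{a,b}$ be the sum of the products $\RR_{c_0,c_1}\cdots\RR_{c_{l-1},c_l}$ over all subdivisions $a=c_0<\dots<c_l=b$ with steps of length at most $N$. The empty product is $\OO_X$. We call $\RR$ \textit{finitely generated} if $\RR=\RR\gen N$ for some $N$.
\end{definition}

The family $\RR\gen N$ is a blowup system contained in $\RR$, and it agrees with $\RR$ when $b-a\leq N$. By (1) and (2), the sheaf $\RR_{a,b}$ grows with the interval $[a,b]$. For fixed $x$, all the stalks $(\RR_{a,b})_x$ lie in the single noetherian module
\begin{equation}\label{stalk bound}
\OO_X\Bigl(\sum_{i\in J(x)}D_i\Bigr)_x.
\end{equation}
Moreover $(\RR_{a,b})_x=\OO_{X,x}$ if $[a,b)$ does not meet $J(x)$.

\begin{lemma}\label{cut}
Suppose that $\RR=\RR\gen N$, and put $L=C(2N+1)+1$. Let $x\in X$ and $a\leq b$. Call an integer $c$ \emph{clear for $x$} if $[c-N,c+N]$ does not meet $J(x)$.
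\begin{enumerate}[(1)]
\item Fewer than $L$ integers fail to be clear for $x$.
\item If $c\in[a,b]$ is clear for $x$, then $(\RR_{a,b})_x=(\RR_{a,c}\RR_{c,b})_x$.
\item There are intervals $[u_i,v_i]$, $1\leq i\leq r$, with $r\leq C$, such that
$$(\RR_{a,b})_x=(\RR_{u_1,v_1}\cdots\RR_{u_r,v_r})_x,$$
and such that $v_i-u_i\leq L$ and $x\in\sigma^{-u_i}(D_0\cup\dots\cup D_L)$ for each $i$. If $[a,b)$ meets $J(x)$, then $r\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $|J(x)|\leq C$.

(2). We may assume that $a<b$. Consider one of the products in the definition of $\RR\gen N_{a,b}$, and choose a step $[u,v]$ that contains $c$. Its factor has stalk $\OO_{X,x}$, since $c$ is clear. The product of the earlier factors lies in $\RR_{a,u}\subseteq\RR_{a,c}$, and that of the later factors lies in $\RR_{v,b}\subseteq\RR_{c,b}$. This gives one inclusion, and the other is Definition~\ref{system def}(2).

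(3). Apply (2) at every clear integer between $a$ and $b$. By (1), the resulting intervals $[u,v]$ have length at most $L$. Keep only those for which $[u,v)$ meets $J(x)$. The other factors are trivial at $x$.
\end{proof}

\subsection{Finite generation}

The next two proofs have the same form. Finitely many generators suffice at any one point, and Proposition~\ref{clusters} reduces the problem to finitely many points at a time.

\begin{theorem}\label{system fg}
Every blowup system is finitely generated.
\end{theorem}
\begin{proof}
The sets
$$W_N=\bigcup_{a\leq b}\Supp\bigl(\RR_{a,b}/\RR\gen N_{a,b}\bigr)$$
are $\sigma$-stable and decrease with $N$. We show in three steps that one of them is empty.

\medskip
\textit{Step 1: each $x\in X$ lies outside $W_N$ for $N\gg0$.}
Call an interval $[a,b]$ with $a<b$ \textit{essential} if $(\RR_{a,b})_x\neq(\RR_{a',b'})_x$ for every proper subinterval $[a',b']$. Then $[a,b)$ meets the finite set $J(x)$, so $a$ is bounded above and $b$ is bounded below. If there were infinitely many essential intervals, Dickson's lemma would give an infinite strictly increasing chain of them. Their stalks would form a strictly increasing chain in the noetherian module \eqref{stalk bound}, which is impossible.

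Let $N$ be at least the length of every essential interval. Any interval has the same stalk at $x$ as some subinterval that is essential or has length 0. Hence $x\notin W_N$.

\medskip
\textit{Step 2: $W_N$ is the union of the closures of the points in finitely many $\sigma$-orbits.}
Let $x$ be a generic point of some $\Supp(\RR_{a,b}/\RR\gen N_{a,b})$. Then $[a,b)$ meets $J(x)$, and $\dep(\RR\gen N_{a,b})_x\leq1$ by Lemma~\ref{depth facts}(3). Factor this stalk by applying Lemma~\ref{cut}(3) to $\RR\gen N$. The point $\sigma^{u_1}(x)$ then satisfies the conditions of Proposition~\ref{clusters}, with
$$\GG_i=\RR\gen N_{0,\,v_i-u_i},\qquad n_i=u_i-u_1,\qquad Y=D_0\cup\dots\cup D_L.$$
As $r\leq C$ and $v_i-u_i\leq L$, there are finitely many possible lists $(\GG_i)$. So there are finitely many possibilities for $\sigma^{u_1}(x)$.

\medskip
\textit{Step 3: conclusion.}
Suppose that $W_N\neq\emptyset$, and let $x_1,\dots,x_l$ represent the orbits in Step~2. By Step~1 there is $N'\geq N$ such that $W_{N'}$ contains no $x_j$, and hence no $\sigma^n(x_j)$. Every point of $W_{N'}$ is therefore a proper specialisation of some $\sigma^n(x_j)$. So the largest dimension of the closure of a point has strictly decreased. After finitely many repetitions we reach the empty set.
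\end{proof}

\begin{definition}
A \textit{right ideal} of $\RR$ is a sequence $\MM$ of coherent subsheaves $\MM_n\subseteq\RR_{0,n}$, $n\geq0$, such that $\MM_j\RR_{j,n}\subseteq\MM_n$ for $j\leq n$. For $n\geq m$ put
$$\MM\gen m_n=\sum_{j\leq m}\MM_j\RR_{j,n}.$$
We call $\MM$ \textit{finitely generated} if, for some $m$, we have $\MM_n=\MM\gen m_n$ for all $n\geq m$.
\end{definition}

\begin{theorem}\label{system noeth}
Every right ideal of a blowup system is finitely generated.
\end{theorem}
\begin{proof}
By Theorem~\ref{system fg}, $\RR=\RR\gen N$ for some $N$. Let $L$ be as in Lemma~\ref{cut}, and let $\MM$ be a nonzero right ideal. The sheaves $\MM_n$ increase with $n$, and we only consider $m$ so large that $\MM_m\neq0$. The sets
$$W_m=\bigcup_{n\geq m}\Supp\bigl(\MM_n/\MM\gen m_n\bigr)$$
decrease with $m$. For fixed $x$, the stalks $(\MM_n)_x$ ascend inside \eqref{stalk bound}, and so are eventually constant. Hence $\bigcap_mW_m=\emptyset$. Since $X$ is noetherian, it is enough to prove that each $W_m$ is closed.

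Fix $m$, and consider the proper closed set
$$Y=\Supp(\RR_{0,m}/\MM_m)\ \cup\bigcup_{|i-m|\leq N}D_i\ \cup\bigcup_{0\leq i\leq L}D_i.$$
If $x\notin Y$ and $n\geq m$, then Lemma~\ref{cut}(2) gives
$$(\RR_{0,n})_x=(\RR_{0,m}\RR_{m,n})_x=(\MM_m\RR_{m,n})_x\subseteq(\MM\gen m_n)_x.$$
Thus $W_m\subseteq Y$.

Now let $x$ be a generic point of some $\Supp(\MM_n/\MM\gen m_n)$. Then $x\in Y$ and $\dep(\MM\gen m_n)_x\leq1$. Let $c$ be the least integer in $[m,n]$ that is clear for $x$, or let $c=n$ if there is none. By Lemma~\ref{cut}, $c\leq m+L$ and
$$(\MM\gen m_n)_x=(\MM\gen m_c\,\RR_{c,n})_x=(\MM\gen m_c\,\RR_{u_1,v_1}\cdots\RR_{u_r,v_r})_x,$$
where $r\leq C$, $v_i-u_i\leq L$ and $x\in\sigma^{-u_i}(Y)$. Apply Proposition~\ref{clusters} to the list
$$\MM\gen m_c,\ \RR_{0,v_1-u_1},\ \dots,\ \RR_{0,v_r-u_r},$$
with the integers $0,u_1,\dots,u_r$. Only finitely many lists occur as $n$ and $x$ vary. So there are finitely many such points $x$ in total, and $W_m$ is the union of their closures.
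\end{proof}

\begin{definition}
A \textit{right $\RR$-module} is a sequence $(\MM_n)_{n\in\Z}$ of coherent sheaves with unital and associative maps $\MM_a\otimes\RR_{a,b}\to\MM_b$. For an invertible sheaf $\NN$ and $c\in\Z$, the \textit{basic} module $\NN\otimes\RR_{c,\bullet}$ has components $\NN\otimes\RR_{c,n}$ for $n\geq c$, and 0 for $n<c$. A module is \textit{coherent} if it is a quotient of a finite direct sum of basic modules.
\end{definition}

Kernels and cokernels are formed degree by degree. A morphism $\NN\otimes\RR_{c,\bullet}\to\MM$ is the same as a map of sheaves $\NN\to\MM_c$.

\begin{cor}\label{coherent}
A submodule of a coherent right $\RR$-module is coherent.
\end{cor}
\begin{proof}
The union of an ascending chain of right ideals is generated by finitely many coherent sheaves, by Theorem~\ref{system noeth}. So the chain stabilises. After twisting and translating, the submodules of a basic module are right ideals. Hence basic modules, and therefore all coherent modules, satisfy the ascending chain condition.

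A submodule is thus generated by finitely many of its components. Each component is a quotient of a finite sum of invertible sheaves, and the result follows.
\end{proof}

\subsection{A vanishing theorem}

\begin{theorem}\label{vanishing}
Let $\RR$ be a blowup system such that $\RR_{0,c}$ contains an ample invertible subsheaf $\cA$ for some $c\geq1$. If $\MM$ is a coherent right $\RR$-module, then $H^i(X,\MM_n)=0$ for all $i>0$ and all $n\gg0$.
\end{theorem}
\begin{proof}
By Corollary~\ref{coherent} there is an exact sequence $0\to\MM'\to\FF\to\MM\to0$, with $\FF$ a finite sum of basic modules and $\MM'$ coherent. Cohomology vanishes above degree $d$. By descending induction on $i$, it therefore suffices to treat basic modules. After a translation, we must show that $\NN\otimes\RR_{0,n}$ has no higher cohomology for $n\gg0$, where $\NN$ is a fixed invertible sheaf. We do this by replacing nearly all of $\RR_{0,n}$ with translates of $\cA$.

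Say that $\RR=\RR\gen N$. Put
$$Y=\Supp(\RR_{0,c}/\cA)\cup D_{-N}\cup\dots\cup D_{c+N},$$
and let $C'=C(Y)$ be given by Corollary~\ref{visits}. Let $q=\lfloor n/c\rfloor$ and $I=\{0,\dots,q-1\}$. For a subset $S=\{j_1<\dots<j_l\}$ of $I$, define
$$\FF_S=\RR_{0,\,cj_1}\ \cA^{\sigma^{cj_1}}\ \RR_{cj_1+c,\,cj_2}\ \cA^{\sigma^{cj_2}}\cdots\ \cA^{\sigma^{cj_l}}\ \RR_{cj_l+c,\,n}.$$
In particular $\FF_\emptyset=\RR_{0,n}$. For $j\in I\setminus S$ we have $\FF_{S\cup\{j\}}\subseteq\FF_S$. Applying Lemma~\ref{cut}(2) at $cj$ and at $cj+c$ shows that
\begin{equation}\label{edge}
(\FF_{S\cup\{j\}})_x=(\FF_S)_x\quad\text{whenever } x\notin\sigma^{-cj}(Y).
\end{equation}
We claim that, once $n$ is large, no $\NN\otimes\FF_S$ has higher cohomology. The proof is by induction on $|I\setminus S|$.

Suppose first that $|I\setminus S|\leq C'$. At most $C'+1$ of the factors $\RR_{u,v}$ in $\FF_S$ have $u<v$, and each has $v-u\leq c(C'+1)$. So they are translates of the members of one of finitely many lists, and these lists do not depend on $n$. The translates of $\cA$ multiply to a sheaf isomorphic to $\PP\otimes\cA^{\otimes|S|}$, where $\PP\in\Pic^0(X)$ and $|S|\geq q-C'$. By Lemma~\ref{uniform}, the claim holds for all these $S$ simultaneously when $n\gg0$. Fix such an $n$.

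Now suppose that $|I\setminus S|>C'$, and choose $T\subseteq I\setminus S$ with $|T|=C'+1$. The alternating sums of the inclusion maps form a complex
\begin{equation}\label{cube}
0\to\FF_{S\cup T}\to\dots\to\bigoplus_{\substack{U\subseteq T\\|U|=2}}\FF_{S\cup U}\to\bigoplus_{j\in T}\FF_{S\cup\{j\}}\to\FF_S\to0.
\end{equation}
Given $x\in X$, some $j\in T$ has $x\notin\sigma^{-cj}(Y)$. By \eqref{edge}, every inclusion that adjoins this $j$ is an equality at $x$. The stalk of \eqref{cube} is therefore the cone of an isomorphism, so \eqref{cube} is exact.

After tensoring with $\NN$, all terms other than $\NN\otimes\FF_S$ have no higher cohomology, by induction. Breaking \eqref{cube} into short exact sequences from the left, we find that the same is true of $\NN\otimes\FF_S$. This proves the claim, and the case $S=\emptyset$ gives the theorem.
\end{proof}

\section{Classifying pointed algebras}\label{pointed}

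Throughout this section $R=\bigoplus V_nt^n\subseteq B(D)$ is pointed. Enlarging $D$, we assume that it is ample. Since $1\in V_n$ for all $n$, the sheaves
$$\RR_{a,b}=\OO_XV_{b-a}^{\sigma^a}$$
form a blowup system. We define the \textit{hull} of $R$ to be
$$\widehat R=\bigoplus_{n\geq0}H^0(X,\RR_{0,n})\,t^n.$$
It is an algebra with $R\subseteq\widehat R\subseteq B(D)$, and its formation is compatible with Remark~\ref{symmetry}.

\subsection{Divisibility and ample subsheaves}

\begin{lemma}\label{big}
For some $c\geq1$, the sheaf $\RR_{0,c}$ contains an ample invertible subsheaf.
\end{lemma}
\begin{proof}
Every element of $K$ is a ratio of two elements of some $V_n$, and the $V_n$ increase with $n$. So some $V_m$ generates $K$, and it contains a transcendence basis $f_1,\dots,f_d$.

Given $q\geq1$, let $U_i$ be the span of $1,f_1^{\sigma^{mi}},\dots,f_d^{\sigma^{mi}}$ for $0\leq i<q$. Let $x$ be a general closed point, with maximal ideal $\mathfrak m$. Each $U_i$ lies in $\OO_{X,x}$, and, as the characteristic is 0, $U_i\cap\mathfrak m$ spans $\mathfrak m/\mathfrak m^2$. Hence $U_0\cdots U_{q-1}\subseteq V_{mq}$ maps onto $\OO_{X,x}/\mathfrak m^{q+1}$, and so
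\begin{equation}\label{lower}
\dim_\Bbbk V_{mq}\geq\binom{q+d}{d}.
\end{equation}

Let $\HH$ be very ample and write $\LL_n=\OO_X([D]_n)$. For $n\gg0$ the sheaf $\LL_n\otimes\HH^{-1}$ is ample, and
$$h^0(\LL_n)-h^0(\LL_n\otimes\HH^{-1})=\frac{(nD)^d-(nD-\HH)^d}{d!}=O(n^{d-1}).$$
By \eqref{lower}, we can choose $c=mq$ so that $\dim V_c$ exceeds this difference at $n=c$. Choose $H\in|\HH|$ containing no associated point of $\LL_c/\RR_{0,c}$. There is then a nonzero $f\in V_c\cap H^0(X,\LL_c(-H))$.

A local equation $g$ of $H$ is a non-zero-divisor on $\LL_c/\RR_{0,c}$. In other words $\RR_{0,c}$ is locally $g$-divisible in $\LL_c$:
$$\RR_{0,c}\cap g\LL_c=g\RR_{0,c}.$$
So $f/g$ is a local section of $\RR_{0,c}$. Thus $f\OO_X(H)\subseteq\RR_{0,c}$, and this subsheaf is isomorphic to $\HH$.
\end{proof}

\begin{cor}\label{sections}
Take finitely many $f_j\in H^0(X,\RR_{0,n_j})$, and put $\MM_n=\sum_{n_j\leq n}f_j\RR_{n_j,n}$. For $n\gg0$ the sheaf $\MM_n$ has no higher cohomology, and
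$$H^0(X,\MM_n)\,t^n=\Bigl(\sum_jf_jt^{n_j}\widehat R\Bigr)_n.$$
\end{cor}
\begin{proof}
The $f_j$ define a surjection $\bigoplus_j\RR_{n_j,\bullet}\to\MM$, whose kernel is coherent by Corollary~\ref{coherent}. By Lemma~\ref{big}, Theorem~\ref{vanishing} applies both to $\MM$ and to this kernel. In particular the map is surjective on global sections in high degrees.
\end{proof}

\subsection{Comparing an algebra with its hull}

\begin{prop}\label{hull}
\begin{enumerate}[(1)]
\item The ring $\widehat R$ is noetherian. If $M=\bigoplus M_nt^n$ is a graded right ideal of $\widehat R$, then for $n\gg0$ the sheaf $\OO_XM_n$ has no higher cohomology and $M_n=H^0(X,\OO_XM_n)$.
\item Every nonzero graded ideal of $\widehat R$ has finite codimension.
\item $\widehat R$ is a finitely generated $R$-module on both sides.
\end{enumerate}
\end{prop}
\begin{proof}
(1). The sheaves $\OO_XM_n$ form a right ideal of $\RR$. By Theorem~\ref{system noeth} it is generated by finitely many sections $f_j\in M_{n_j}$. For $n\gg0$, Corollary~\ref{sections} gives the vanishing, together with
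$$M_nt^n\subseteq H^0(X,\OO_XM_n)\,t^n=\Bigl(\sum_jf_jt^{n_j}\widehat R\Bigr)_n\subseteq M_nt^n.$$
Thus equality holds throughout, and $M$ is finitely generated. Now use Lemma~\ref{graded facts}(1) and Remark~\ref{symmetry}.

(2). Let $I=\bigoplus I_nt^n$ be an ideal with $I_m\neq0$, and put $\II_n=\OO_XI_n$. Say that $\RR=\RR\gen N$, and let
$$Y=\Supp(\RR_{0,m}/\II_m)\cup D_{-N}\cup\dots\cup D_{m+N}.$$
Take $n\geq m+C(Y)$ and $x\in X$. By Corollary~\ref{visits} there is $j$ with $0\leq j\leq C(Y)$ and $x\notin\sigma^{-j}(Y)$. Applying Lemma~\ref{cut}(2) at $j$ and at $j+m$ gives
$$(\RR_{0,n})_x=\bigl(\RR_{0,j}\,\II_m^{\sigma^j}\,\RR_{j+m,n}\bigr)_x\subseteq(\II_n)_x.$$
So $\II_n=\RR_{0,n}$ for $n\gg0$, and $I\ehd\widehat R$ by (1).

(3). Let the $f_j$ run through bases of $V_1,\dots,V_N$. Since $\RR=\RR\gen N$, the sheaf $\MM_n$ of Corollary~\ref{sections} equals $\RR_{0,n}$ for all $n\geq1$. Hence $R_{\geq1}\widehat R\ehd\widehat R$. By the graded Nakayama lemma, $\widehat R$ is a finitely generated left $R$-module. The other side follows from Remark~\ref{symmetry}.
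\end{proof}

\begin{theorem}\label{pointed thm}
Let $R$ be pointed. Then $R\ehd\widehat R$ and $R$ is noetherian. Every graded right ideal of $R$ agrees in high degrees with a graded right ideal of $\widehat R$.
\end{theorem}
\begin{proof}
By Proposition~\ref{hull}(3) and Lemma~\ref{graded facts}(4), $R$ contains a nonzero graded ideal $I$ of $\widehat R$. By Proposition~\ref{hull}(2), $\widehat R/I$ is finite dimensional. So $R\ehd\widehat R$.

Let $M$ be a graded right ideal of $R$. Then $MI\subseteq M\subseteq M\widehat R$. The quotient $M\widehat R/MI$ is a finitely generated $\widehat R/I$-module, and so is finite dimensional. Hence $M\ehd MI$. The right ideal $MI$ is finitely generated over $\widehat R$, and therefore over $R$. It follows that $M$ is finitely generated. The same argument works on the left.
\end{proof}

\section{Classifying arbitrary subalgebras}\label{arbitrary}

\subsection{The main theorems}

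\begin{theorem}\label{bounded thm}
Every bounded algebra $R=\bigoplus V_nt^n$ is noetherian and finitely generated. If $Q_\gr(R)=Q$, then for $n\gg0$ the sheaf $\OO_XV_n$ has no higher cohomology and $V_n=H^0(X,\OO_XV_n)$.
\end{theorem}
\begin{proof}
We may assume that $R\neq\Bbbk$. Choose $0\neq s\in R_e$ with $e\geq1$. By Lemma~\ref{reduction} and Theorem~\ref{pointed thm}, $R^{(e)}$ is noetherian. The first assertion now follows from Lemma~\ref{graded facts}(3) and (1).

Suppose that $Q_\gr(R)=Q$. Then $R^{(e)}$ is a pointed subalgebra of $K[s,s^{-1};\sigma^e]$, and $R_n\neq0$ for $n\gg0$. Fix a residue $j$ modulo $e$, and choose $0\neq u\in R_l$ with $l\equiv-j$. The space $u\bigoplus_{n\equiv j}R_n$ is a right ideal of $R^{(e)}$. Its components have the form
$$uR_n=h_nV_n^{\sigma^l}\,s^{(n+l)/e},\qquad h_n\in K^\times.$$
By Theorem~\ref{pointed thm} and Proposition~\ref{hull}(1), the space $h_nV_n^{\sigma^l}$ has both required properties for $n\gg0$. These properties are unaffected by translation and by multiplication by a nonzero rational function. So they hold for $V_n$.
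\end{proof}

\begin{theorem}\label{main}
For every effective divisor $D$, the ring $B(D)$ is supernoetherian. In particular:
\begin{enumerate}[(1)]
\item if $\LL$ is ample, then $B(X,\LL,\sigma)$ is a supernoetherian domain of GK-dimension $d+1$;
\item every finitely generated subalgebra of $\Bbbk+K[t;\sigma]t$ is supernoetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be any subalgebra of $B=B(D)$. Take a central variable $g$, and form the cg rings
$$A'=\bigoplus_{n\geq0}(A\cap B_{\leq n})g^n\ \subseteq\ B'=\bigoplus_{n\geq0}B_{\leq n}\,g^n,$$
graded by the power of $g$. Then $A'$ is $g$-divisible, that is, $A'\cap gB'=gA'$. So $A'/gA'$ embeds as a graded subalgebra of $B'/gB'\cong B$, and it is noetherian by Theorem~\ref{bounded thm}. By Lemma~\ref{graded facts}, $A'$ is noetherian and finitely generated. The same then holds for its homomorphic image $A$, obtained by setting $g=1$.

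For (1), write $\LL\cong\OO_X(D)$ with $D$ effective. The finitely generated algebra $B(D)$ has $\dim B(D)_n=n^d(D^d)/d!$ for $n\geq1$, so its GK-dimension is $d+1$. For (2), such a subalgebra lies in $B(D)$ once $D$ dominates the poles of the coefficients of its generators.
\end{proof}

\subsection{A converse}

Here we drop Hypothesis~\ref{hyp}. Let $X$ be an integral projective variety of positive dimension over an algebraically closed field $\Bbbk$, with an automorphism $\sigma$. Let $\LL$ be ample, with $\LL^\sigma$ numerically equivalent to $\LL$, and put $B=B(X,\LL,\sigma)$.

The sheaf $\LL_n$ is numerically equivalent to $\LL^{\otimes n}$. By Fujita's vanishing theorem \cite{Fu} and Castelnuovo--Mumford regularity, $\FF\otimes\LL_n$ is therefore globally generated for any coherent $\FF$ and all $n\gg0$. The next argument is the usual one for idealisers (compare \cite{Si1}), and it works in every characteristic.

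\begin{lemma}\label{necessary}
Suppose that every graded subalgebra of $B$ is right noetherian. If $x\in X$ is a closed point and $Z\subsetneq X$ is closed, then $\sigma^n(x)\in Z$ for only finitely many $n\geq0$.
\end{lemma}
\begin{proof}
Choose a nonzero homogeneous $s\in B$ of positive degree that vanishes on $Z$, and let $R=\Bbbk+sB$. As a right $R$-module, $B\cong sB$ is noetherian. The sections vanishing at $x$ form a right ideal $I$ of $B$, so $P=B/I$ is a noetherian $R$-module. Also $\dim P_n=1$ for $n\gg0$.

If $\sigma^n(x)\in Z$, then $B_ns\subseteq I$, and so $P_n$ is killed by $sB$. The sum of these $P_n$ is thus a noetherian module over $R/sB=\Bbbk$. Hence it is finite dimensional.
\end{proof}

\begin{theorem}\label{converse}
In characteristic 0, the following are equivalent:
\begin{enumerate}[(1)]
\item $B$ is supernoetherian;
\item every graded subalgebra of $B$ is right noetherian;
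\item $X$ is an abelian variety and $\sigma$ is a translation with dense orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{main} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

Assume (2). By Lemma~\ref{necessary}, $X$ has no nonempty proper closed $\sigma$-stable subset, so $\sigma$ is wild in the sense of \cite{RRZ}. The rest is a standard argument on wild automorphisms; compare that paper. The automorphisms fixing the numerical class of $\LL$ form an algebraic group, since their graphs all have the same Hilbert polynomial. Let $G$ be the closure of $\langle\sigma\rangle$ in this group.

The group $G$ has a closed orbit, which must be $X$. A commutative group acting faithfully and transitively has trivial stabilisers. As the characteristic is 0, an orbit map $G\to X$ is then an isomorphism. So $G$ is connected and projective, and hence is an abelian variety. Under this identification $\sigma$ is translation by an element that generates a dense subgroup.
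\end{proof}

\section{Examples}\label{examples}

\subsection{Examples over the rational numbers}

\begin{example}\label{over Q}
For each $d\geq1$ there is a cg $\Q$-algebra $B$ such that, for every field $F$ of characteristic 0, the $F$-algebra $B\otimes_\Q F$ is a supernoetherian domain of GK-dimension $d+1$. Together with $F[t]$, this proves Corollary~\ref{every dim}.
\end{example}
\begin{proof}
Take distinct primes $p_1,\dots,p_d$ and elliptic curves $y^2=f_i(x)$ over $\Q$ with $j$-invariants $1/p_i$. The $i$-th curve has potentially good reduction at every prime except $p_i$. So no two of them are geometrically isogenous.

Torsion points have bounded height, so only finitely many of them have rational $x$-coordinate. Choose $x_i\in\Q$ that is not the $x$-coordinate of a torsion point of the $i$-th curve. The quadratic twist $E_i:f_i(x_i)y^2=f_i(x)$ then has the rational point $\xi_i=(x_i,1)$ of infinite order.

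Let $X=E_1\times\dots\times E_d$ and $\xi=(\xi_i)$. The identity component of the closure of $\Z\xi$ maps onto every $E_i$. It therefore has every $E_i$ as an isogeny factor, and so equals $X$.

Put $B=B(X,\LL,\sigma)$, where $\LL$ is an ample sheaf defined over $\Q$ and $\sigma$ is translation by $\xi$. Let $A$ be an $F$-subalgebra of $B\otimes F$. By Theorem~\ref{main}, $A\otimes_F\overline F$ is finitely generated and noetherian. Both properties descend to $A$.
\end{proof}

\subsection{Other examples}

\begin{example}
Assume Hypothesis~\ref{hyp}, and let $\LL$ be ample. Let $\II$ be the ideal sheaf of any closed subscheme $Z\subsetneq X$. By Theorem~\ref{main}, the na\"{\i}ve blowup
$$\bigoplus_{n\geq0}H^0\bigl(X,\ \II\II^\sigma\cdots\II^{\sigma^{n-1}}\otimes\LL_n\bigr)$$
is noetherian. The rings studied in \cite{KRS,RS1} have $\dim Z=0$. Here there is no restriction on the dimension or the singularities of $Z$, and its translates may all meet.
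\end{example}

\begin{example}\label{char p}
In every characteristic $p>0$ there is an abelian surface $X$, with a translation $\sigma$ having dense orbits, such that $B(X,\LL,\sigma)$ is not supernoetherian for any ample $\LL$.
\end{example}
\begin{proof}
Let $E$ be a supersingular elliptic curve over $\overline{\mathbb F}_p$, and let $Z$ be a smooth irreducible ample curve on $X=E\times E$. Choose $q$ so that both are defined over $\mathbb F_q$ and the $q$-Frobenius of $E$ is multiplication by an integer $r>1$.

Extend scalars to an algebraic closure $\Bbbk$ of the function field of $Z$, and let $\xi\in Z(\Bbbk)$ be the point given by the generic point of $Z$. Its Frobenius iterates $r^n\xi$ are distinct and lie on $Z$. So the closure of $\Z\xi$ is a subgroup containing the ample curve $Z$, and it must equal $X$. If $\sigma$ is translation by $\xi$, the forward orbit of 0 meets $Z$ infinitely often. Now apply Lemma~\ref{necessary}.
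\end{proof}

Abelian varieties can also have wild automorphisms that are not translations \cite{RRZ}. Our proof of Theorem~\ref{proper} does not apply to them, so we end with a question.

\begin{question}
Is $B(X,\LL,\sigma)$ supernoetherian for every wild automorphism $\sigma$ of an abelian variety $X$ in characteristic 0 and every ample $\LL$?
\end{question}

\section{Proof of Lemma~\ref{uniform}}\label{appendix}

Write each $\GG_i$ as the product of an ideal sheaf and an invertible sheaf. Translating an invertible sheaf only changes it by an element of $\Pic^0(X)$. After altering $\NN$, we may therefore assume that every $\GG_i$ is an ideal sheaf.

Let $T=X^r\times\Pic^0(X)$, with coordinates $(u_1,\dots,u_r,\PP)$. Pull $\GG_i$ back to $X\times T$ along the map $x+u_i$, and let $Z\subseteq X\times T$ be defined by the product of these ideals. Over a point with $u_i=n_i\xi$, the fibre of $Z$ is the subscheme of $X$ defined by $\GG_1^{\sigma^{n_1}}\cdots\GG_r^{\sigma^{n_r}}$.

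By generic flatness and noetherian induction, $T$ is a finite union of locally closed subvarieties $T'$ such that $Z'=Z\times_TT'$ is flat over $T'$. Fix one of them, and let $\II$ be the ideal sheaf of $Z'$ in $X\times T'$. Then $\II$ is flat over $T'$, and it restricts on each fibre to the ideal sheaf of the corresponding fibre of $Z$. Let $\FF$ be the tensor product of $\II$ with the pullbacks of $\NN$ and of the Poincar\'e sheaf.

By relative Serre vanishing \cite[Theorem~III.8.8]{Ha}, the higher direct images of $\FF\otimes\cA^{\otimes m}$ on $T'$ vanish for $m\gg0$. Since $\FF$ is flat, cohomology and base change \cite[Theorem~III.12.11]{Ha} shows, by descending induction on the cohomological degree, that no fibre then has higher cohomology. The sheaves in Lemma~\ref{uniform} are among these fibres. Take $m_0$ large enough for each of the finitely many $T'$. \qed

\end{document}
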